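\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage[in]{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OP}{\mathbb{OP}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\diag}{\mathrm{diag}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\link}{link}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defin}[theorem]{Definition}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\title[27-vertex triangulations with less computation]{27-vertex triangulations of manifolds like the octonionic projective plane: a proof with less computation}
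\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Minimal triangulation, manifold like a projective plane, homology manifold, deleted product, triple flip}
\subjclass[2020]{57Q15, 57P05, 05E45}

\begin{document}

\begin{abstract}
Gaifullin found more than $10^{103}$ combinatorial $16$-manifolds with $27$ vertices that are like the octonionic projective plane, and classified those with symmetry group $\rC_3^3\rtimes\rC_{13}$. We replace several machine calculations in his proof by short arguments. The main one shows that a $27$-vertex weak $16$-pseudomanifold in which no two simplices cover the vertex set is a manifold with the homology of~$\OP^2$ as soon as it contains a certain configuration of eleven simplices. All symmetry groups and isomorphisms are then determined by one lemma on permutation groups. We obtain Gaifullin's theorem in full, but not independently of his work: three of his computations are used as input.
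\end{abstract}

\maketitle

\section{Introduction}

A simplicial complex is a \textit{combinatorial $d$-manifold} if all its vertex links are PL $(d-1)$-spheres. By a theorem of Brehm and K\"uhnel~\cite{BK87}, a combinatorial $d$-manifold other than a sphere needs at least $3d/2+3$ vertices. In the case of equality $d\in\{2,4,8,16\}$, and the manifold is \textit{like a projective plane}, that is, it has a PL Morse function with three critical points. For $d=16$ such a complex has two further properties:
\begin{itemize}
\item[(a)] of any two complementary sets of vertices, exactly one is a simplex (Arnoux and Marin~\cite[\S20]{AM91});
\item[(b)] there are $100386$ simplices of dimension~$16$ (see~\cite[Section~4C]{Kuh95}).
\end{itemize}

The example with $d=2$ is classical, and examples with $d=4$ and $d=8$ were given in~\cite{KB83} and~\cite{BK92}. The case $d=16$ was settled by Gaifullin~\cite{Gai22}. We write $\rC_n$, $\rA_n$, $\rS_n$ for the cyclic, alternating and symmetric groups, and $\Sym(K)$ for the automorphism group of a complex~$K$.

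\begin{theorem}[Gaifullin]\label{thm_main}
Consider $27$-vertex combinatorial $16$-manifolds like the octonionic projective plane, up to isomorphism.
\begin{enumerate}
\item Exactly four of them, $K_1,\ldots,K_4$, admit a faithful action of the non-abelian group $\rC_3^3\rtimes\rC_{13}$. This is the whole symmetry group of each~$K_i$. It acts simply transitively on the $351$ edges, and freely, with $286$ orbits, on the $16$-simplices.
\item These four belong to a family of
$$
\frac1{351}\left(2^{351}+13\cdot 2^{118}+81\cdot 2^{29}\right)+2
$$
such manifolds, with symmetry groups as in Table~\ref{tab_main}. Exactly $634$ members of the family are vertex-transitive.
\item All members of the family other than $K_1$ and~$K_4$ are PL homeomorphic to~$K_2$.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\caption{The family in Theorem~\ref{thm_main}}\label{tab_main}
\renewcommand{\arraystretch}{1.2}
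\begin{tabular}{|c|l|}
\hline
Symmetry group & Number of members\\
\hline
$\rC_3^3\rtimes\rC_{13}$ & $4$\\
$\rC_3^3$ & $630$\\
$\rC_{13}$ & $2^{27}-2$\\
$\rC_3^2$ & $(2^{39}-2^{13})/3$\\
$\rC_3$ & $(2^{117}-2^{41}+3\cdot2^{13})/9$\\
$1$ & $\bigl(2^{351}-13\cdot2^{117}+39\cdot2^{39}-27(2^{27}+2^{13}-2)\bigr)/351$\\
\hline
\end{tabular}
\end{table}

The only earlier proof we know is that of~\cite{Gai22}. It starts with an exhaustive search, which returns four pseudomanifolds~$K_i$. Further programs then test the links of simplices of all dimensions, the largest having $63206$ maximal simplices. They also count faces, tabulate invariants that separate the~$K_i$, compute five matrices that exclude extra symmetries, and locate the flips that generate the rest of the family.

Our main observation is that the pseudomanifolds returned by the search are manifolds for a general reason. If no two simplices cover the vertex set, then a Mayer--Vietoris sequence in~$S^{25}$ supplies a cohomology class supported on the diagonal. If this class is nonzero near one point, it forces the correct local homology at every point. Its non-vanishing can be read from eleven maximal simplices (Theorem~\ref{thm_rec}), which we exhibit by hand.

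\begin{remark}[What is and is not achieved]
Our proof is not computer-free, and it is not independent of~\cite{Gai22}. We take from that paper three computed facts, stated as (A), (B), (C) in Section~\ref{sec_data}, and we have not rerun the programs. Fact~(A) is the result of the search. It is a substantial part of the difficulty, and we do not simplify it. Fact~(B) is a count of adjacent simplices. Fact~(C) concerns $5$-dimensional links with at most $16$ vertices, and serves only to pass from topological to combinatorial manifolds.

Everything else is proved by hand from general published theorems. We need no test of links of dimensions $6,\ldots,15$, no count of lower-dimensional faces, none of the tables of invariants or matrices, and no analysis of the Paley tournament.
\end{remark}

Several ingredients are borrowed. The choice of the group and the family of flips are due to Gaifullin, and the triple flip itself to Brehm and K\"uhnel~\cite{BK92}. Lemma~\ref{lem_diag} is a variant of McCrory's characterization of homology manifolds by the diagonal class~\cite{McC77}, and its proof follows the classical derivation of Poincar\'e duality from a Thom class. Splitting a sphere along a deleted product is familiar from Bier spheres, see~\cite[Chapter~5]{Mat03}. We have not found Theorem~\ref{thm_rec} in the literature. The closest result is that of~\cite{AM91}, which goes the other way, from cohomology to property~(a).

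The paper has the following plan. Section~\ref{sec_data} lists the computed facts. Section~\ref{sec_scheme} reduces Theorem~\ref{thm_main} to three propositions. Section~\ref{sec_rec} contains the recognition theorem, and the three propositions are proved in Sections~\ref{sec_man}--\ref{sec_flip}.

\section{Pseudomanifolds invariant under $\rC_3^3\rtimes\rC_{13}$}\label{sec_data}

Let $V$ be a set with $27$ elements. Suppose that $K$ is a pure $16$-dimensional complex on~$V$. We call its $16$-simplices \textit{facets}, and their complements in~$V$ \textit{blocks}. Thus a block has $10$ elements.

\begin{defin}
The complex $K$ is \textit{admissible} if
\begin{itemize}
\item[(i)] every $11$-element subset of $V$ contains either no blocks or exactly two;
\item[(ii)] any two blocks intersect.
\end{itemize}
\end{defin}

Condition~(i) says that $K$ is a weak pseudomanifold, and~(ii) that no two simplices cover~$V$. By~(ii), no simplex of $K$ contains a block.

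We use the conventions of~\cite{Gai22}. Let $V=\F_{27}=\F_3(\alpha)$ with $\alpha^3=\alpha+1$, so that $\alpha^{13}=1$. For $0\le k\le12$, the label $k+1$ stands for~$\alpha^k$ and the label $k+14$ for~$-\alpha^k$. The label $27$ stands for~$0$. Writing $c_2c_1c_0$ for $c_2\alpha^2+c_1\alpha+c_0$, we have
\begin{equation}\label{eq_powers}
\alpha^0,\ldots,\alpha^{12}=001,\,010,\,100,\,011,\,110,\,111,\,121,\,221,\,202,\,012,\,120,\,211,\,102.
\end{equation}
Let $G\cong\rC_3^3\rtimes\rC_{13}$ be the group of the maps $t\mapsto\alpha^kt+b$, and let $T\subset G$ be the subgroup of translations. Put $\iota(t)=-t$ and $\Phi(t)=t^3$. Let $K_1,\ldots,K_4$ be the $G$-invariant complexes, with $286$ orbits of facets each, that are listed in~\cite[Appendix~A]{Gai22}. Finally, put
\begin{align*}
\Delta_1&=\{1,2,5,6,9,10,11,16,25\},\\
\Delta_2&=\{3,4,7,8,12,13,14,15,17\},\\
\Delta_3&=\{18,19,20,21,22,23,24,26,27\},
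\end{align*}
and, with indices modulo~$3$,
$$
J=\bigcup_{i}\Delta_i*\partial\Delta_{i+1},\qquad
\widetilde J=\bigcup_{i}\partial\Delta_i*\Delta_{i+1},\qquad
\CD=\{g\Delta_i\colon g\in G,\ i=1,2,3\}.
$$

Here are the three computed facts.

\begin{itemize}
\item[(A)] \textit{The $24$ complexes $qK_i$ with $q\in\langle\iota,\Phi\rangle$ are distinct. They are precisely the $G$-invariant admissible complexes with at least $100386$ facets.}
\smallskip
\item[(B)] \textit{The $27\cdot351$ facets of the complexes $gJ$, $g\in G$, are distinct, and they are precisely the facets of $K_2$ that are not in~$K_3$. The same holds for~$\widetilde J$ with $K_2$ and $K_3$ interchanged. A $9$-element set lying in nine or more blocks of $K_2\cup K_3$ belongs to~$\CD$.}
\smallskip
\item[(C)] \textit{In each $K_i$, the link of every $10$-simplex is a PL $5$-sphere.}
\end{itemize}

Fact~(A) is~\cite[Proposition~3.1]{Gai22}. Fact~(B) is contained in~\cite[Propositions~8.2 and~8.5]{Gai22}; in the notation used there, the set $V\setminus(\sigma\cup\{v\})$ lies in $\nu(\sigma,v)+1$ blocks. Fact~(C) is the outcome of the collapsibility test of~\cite[Section~5]{Gai22} restricted to simplices of dimension at least~$10$.

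\section{Scheme of the proof of Theorem~\ref{thm_main}}\label{sec_scheme}

For $S\subseteq G$, let $K_S$ be obtained from $K_2$ by exchanging the facets of $gJ$ for those of~$g\widetilde J$, for all $g\in S$. By~(B), $K_\varnothing=K_2$ and $K_G=K_3$. We shall prove the following.

\begin{propos}\label{prop_man}
Each of $K_1,\ldots,K_4$ is a combinatorial manifold like the octonionic projective plane.
\end{propos}

\begin{propos}\label{prop_sym}
The complexes $K_1,\ldots,K_4$ have symmetry group~$G$ and are pairwise non-isomorphic.
\end{propos}

\begin{propos}\label{prop_flip}
Each $K_S$ is PL homeomorphic to~$K_2$. The isomorphisms $K_S\to K_{S'}$ are exactly the elements $g\in G$ with $gS=S'$.
\end{propos}

The theorem follows from these in two elementary steps, essentially as in~\cite{Gai22}.

\smallskip
\textsl{Step 1: classification.} A subgroup of $G$ of index at most $27$ is $G$, $T$, or a Sylow $13$-subgroup. Since $T$ is normal, a faithful action of $G$ on $27$ points must be transitive, and so it is equivalent to the action on~$V$. By~(a), (b) and~(A), every manifold with such an action is isomorphic to some~$K_i$.

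The group $G$ has $26$ elements of order~$3$, with nine $3$-cycles on~$V$, and $324$ elements of order~$13$, with cycles of lengths $1,13,13$. None of them preserves a set of size $2$ or~$17$. Hence $G$ acts freely on the facets and on the $\binom{27}2=351$ edges. Together with Propositions~\ref{prop_man} and~\ref{prop_sym}, this gives~(1).

\smallskip
\textsl{Step 2: counting.} The family consists of $K_1$, $K_4$ and the~$K_S$. Proposition~\ref{prop_flip} gives~(3). It also identifies the isomorphism classes of the $K_S$ with the $G$-orbits of subsets of~$G$. By Burnside's lemma there are
$$
\frac1{351}\left(2^{351}+26\cdot2^{117}+324\cdot2^{27}\right)
$$
such orbits. Among the $K_S$ only $K_2$ and $K_3$ have symmetry group~$G$, so $K_1$ and $K_4$ add two more classes.

Let $n_H$ be the number of subsets of $G$ with stabilizer exactly~$H$. Then $\sum_{Q\supseteq H}n_Q=2^{[G:H]}$. Besides $G$, $T$ and~$1$, the subgroups of $G$ are $27$ conjugates of~$\rC_{13}$, $13$ conjugates of~$\rC_3^2$, and $13$ conjugates of~$\rC_3$. Each $\rC_3$ lies in four subgroups~$\rC_3^2$. Therefore
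\begin{gather*}
n_G=2,\qquad n_T=2^{13}-2,\qquad n_{\rC_{13}}=2^{27}-2,\qquad n_{\rC_3^2}=2^{39}-2^{13},\\
n_{\rC_3}=2^{117}-4n_{\rC_3^2}-2^{13},\qquad
n_1=2^{351}-13n_{\rC_3}-13n_{\rC_3^2}-27n_{\rC_{13}}-2^{13}.
\end{gather*}
To count orbits we divide these numbers by the indices $[N_G(H):H]$, which are $1$, $13$, $1$, $3$, $9$, $351$, respectively. Adding $K_1$ and~$K_4$, we get Table~\ref{tab_main}. The only transitive subgroups of $G$ are $G$ and~$T$, and~(2) follows.

\section{Recognizing a manifold from eleven simplices}\label{sec_rec}

This section uses neither the group nor the computed facts.

\begin{theorem}\label{thm_rec}
Let $K$ be admissible. Suppose that there are a partition $V=X\sqcup Y\sqcup Z$ with $|X|=9$, $|Y|=8$, $|Z|=10$, an element $u\in X$, and distinct elements $v,w\in Z$ such that the eleven sets
\begin{equation}\label{eq_eleven}
X\cup\{y\}\ \ (y\in Y),\qquad Y\cup\{v,w\},\qquad Z_v,\qquad Z_w
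\end{equation}
are blocks, where $Z_t=(Z\setminus\{t\})\cup\{u\}$. Then $|K|$ is a closed $7$-connected topological manifold with the integral homology of~$\OP^2$. In particular, the link of every nonempty simplex has the integral homology of a sphere of the same dimension.
\end{theorem}

In the following lemma the coefficients lie in an arbitrary field.

\begin{lem}\label{lem_diag}
Let $L$ be a connected compact polyhedron and $z\in H_{16}(L)$. Suppose that a class $\theta\in H^{16}(L\times L)$ vanishes on the complement of the diagonal, and that $c=\langle\theta,\mathrm{pt}\times z\rangle\ne0$. Then, for every $x\in L$, the image of $z$ is a basis of $H_*(L,L\setminus x)$.
\end{lem}

\begin{proof}
If the image of $z$ were zero, then $z$ could be represented in $L\setminus x$. The cycle $x\times z$ would then miss the diagonal, giving $c=0$. It remains to show that every class in $H_j(L,L\setminus x)$ is a multiple of~$z$.

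Triangulate $L$ with $x$ as a vertex, and represent the class by a chain~$\xi$ in the star of~$x$ with boundary in the link. After a barycentric subdivision, $\partial\xi$ is disjoint from the new closed star~$N$ of~$x$. Represent $z$ by a simplicial cycle. Represent $\theta$ by a cellular cocycle~$U$ such that $U(\sigma\times\tau)=0$ whenever $\sigma\cap\tau=\varnothing$.

Order the vertices. The cap product with~$U$, followed by either projection, gives chain maps $P_1,P_2\colon C_*(L\times L)\to C_{*-16}(L)$. Explicitly,
$$
P_1(\sigma\times\tau)=(-1)^{\dim\sigma''\dim\tau}\,U(\sigma'\times\tau)\,\sigma'',\qquad
P_2(\sigma\times\tau)=U(\sigma\times\tau')\,\tau'',
$$
where one and two primes denote the front and back faces of the appropriate dimensions. The two maps agree after augmentation. They vanish on $\sigma\times\tau$ if $\sigma\cap\tau=\varnothing$. Otherwise their values lie in the union of the closed simplices $\sigma$ and~$\tau$, which is contractible. By the method of acyclic carriers,
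$$
P_1-P_2=\partial h+h\partial,
$$
where $h(\sigma\times\tau)$ is zero for disjoint simplices and lies in their union otherwise.

Apply this identity to $\xi\times z$. No simplex meeting $\partial\xi$ contains~$x$, so the chain $h(\partial\xi\times z)$ avoids~$x$. Hence the chains
$$
P_1(\xi\times z)=c\,\xi\qquad\text{and}\qquad P_2(\xi\times z)=z\frown\varphi,\quad\text{where }\varphi(\tau)=U(\xi\times\tau),
$$
represent the same class in $H_j(L,L\setminus x)$. For $\tau\subseteq N$ we have $\delta\varphi(\tau)=\pm U(\partial\xi\times\tau)=0$. So this class is the cap product of $z\in H_{16}(N,N\setminus x)$ with a class in $H^{16-j}(N)$. As $N$ is contractible, it is zero for $j\ne16$ and a multiple of $z$ for $j=16$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_rec}]
Let $L$ be the complex of all subsets of $V$ that contain no block. It is the Alexander dual of~$K$. It contains every set of size at most~$9$, and it contains $K$ by~(ii). In Steps 1--4 we work over any field over which the facets of~$K$, suitably oriented, sum to a cycle~$z$. By~(i), $\F_2$ is such a field.

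\smallskip
\textsl{Step 1: a class $a\in H^8(L)$.} Order~$V$, and define a $9$-cochain $f$ on the full simplex on~$V$ as follows: $f(B)$ is the coefficient of $V\setminus B$ in~$z$, times the sign of the shuffle $(B,V\setminus B)$. Thus $f$ is $\pm1$ on blocks and zero elsewhere. The equation $\partial z=0$ is equivalent to $\delta f=0$. Hence $f=\delta a$ for some cochain~$a$, and $a$ restricts to a cocycle on~$L$.

\smallskip
\textsl{Step 2: a class supported on the diagonal.} Let $\Sigma$ be the space of pairs $(p,q)$ of points of the full simplex with disjoint supports. The map $(p,q)\mapsto p-q$ identifies $\Sigma$ with a sphere of the $\ell^1$-norm in the zero-sum hyperplane of~$\R^V$. So $\Sigma\cong S^{25}$.

Let $\Sigma_1$ and $\Sigma_2$ be the cell subcomplexes given by $p\in|L|$ and by $q\in|L|$. Condition~(ii) says that $\Sigma=\Sigma_1\cup\Sigma_2$. The $i$th projection $\Sigma_i\to|L|$ has nonempty simplices as fibres, so it induces an isomorphism in cohomology. Since $H^{17}(\Sigma)=0$, the Mayer--Vietoris sequence gives $b_1,b_2\in H^{16}(L)$ such that
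$$
\theta=a\times a-b_1\times1-1\times b_2
$$
vanishes on $\Sigma_1\cap\Sigma_2$. This intersection is the union of the products of pairs of disjoint simplices of~$L$, which is a deformation retract of $|L|^2\setminus\diag$, see~\cite{Hu60}. Therefore $\theta$ comes from $H^{16}(|L|^2,|L|^2\setminus\diag)$.

\smallskip
\textsl{Step 3: the link of $X$.} No facet contains a block $X\cup\{y\}$. So the facets containing $X$ are the sets $X\cup(Z\setminus e)$, where $e\subset Z$ is a pair such that $Y\cup e$ is a block. These pairs form a graph on~$Z$ with the edge $\{v,w\}$. By~(i), every triple spans zero or two edges. Hence the graph is complete bipartite, with parts $Z'\ni v$ and $Z''\ni w$, and
$$
\link(X,K)=\partial Z'*\partial Z''\cong S^7.
$$
It follows that the open star $E$ of $X$ in $K$ is homeomorphic to~$\R^{16}$. Let $x\in E$ be the barycentre of~$X$.

\smallskip
\textsl{Step 4: two spheres meeting at $x$.} Fix $y\in Y$. The $8$-sphere $\gamma_1=\partial(X\cup\{y\})$ lies in~$L$, and $\langle a,\gamma_1\rangle=f(X\cup\{y\})=\pm1$.

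The set $Z$ misses a block, so it is a simplex of~$K$. It contains the $8$-ball $D=Z'*\partial Z''$, whose boundary is $\link(X,K)$. Let $\gamma_2=D\cup(x*\partial D)$. Moving $x$ to $u$ inside $X$ deforms the sphere $\gamma_2$ to $\partial(u*D)$ within~$|K|$. Therefore
$$
\langle a,\gamma_2\rangle=f(u*D)=\sum_{t\in Z''}\pm f(Z_t)=\pm1.
$$
Indeed, by~(i) the only blocks in $Z\cup\{u\}$ are $Z_v$ and~$Z_w$, and $v\notin Z''$. Thus $\langle\theta,\gamma_1\times\gamma_2\rangle=\pm1$.

The two spheres meet only at~$x$, and near $x$ both lie in~$E$. By excision, the class of $\gamma_1\times\gamma_2$ in $H_{16}(|L|^2,|L|^2\setminus\diag)$ comes from $H_{16}(E^2,E^2\setminus\diag)$. The latter group is generated by the fundamental class of $x\times(E,E\setminus x)$, which maps to the class of $\pm\,x\times z$. Hence $\langle\theta,x\times z\rangle\ne0$.

By Lemma~\ref{lem_diag}, the cycle $z$ is a basis of the local homology of~$|L|$ at every point. As $z$ lies in~$K$, we conclude that $L=K$ and that $K$ is a homology $16$-manifold over our field.

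\smallskip
\textsl{Step 5: integer coefficients.} Take first the field~$\F_2$. The complex $K=L$ contains the $8$-skeleton of the full simplex, so it is $7$-connected. By Poincar\'e duality $H_{15}(K;\F_2)=0$. Hence $H_{15}(K;\Z)$ has no $2$-torsion, and $z$ lifts to an integral cycle. Its coefficients are odd, and replacing them by their signs gives a cycle again by~(i).

So Steps 1--4 apply over every field, and $K$ is an oriented integral homology manifold. By Poincar\'e duality its homology is free and concentrated in degrees $0,8,16$. By Alexander duality $H^8(K)=H^8(L)\cong H_{16}(K)\cong\Z$.

Finally, a polyhedral homology manifold of dimension at least~$5$ with simply connected vertex links is a topological manifold, see~\cite{GS80}. The vertex links of $K$ are simply connected because they have complete $2$-skeleta.
\end{proof}

\section{Why $K_1,\ldots,K_4$ are combinatorial manifolds}\label{sec_man}

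\begin{lem}\label{lem_eleven}
Each $K_i$ satisfies the hypotheses of Theorem~\ref{thm_rec}.
\end{lem}

\begin{proof}
The $K_i$ are admissible by~(A). Since $J\subset K_2$, the sets $\Delta_i\cup\{t\}$ with $t\in\Delta_{i-1}$ are blocks of~$K_2$. Choose $u\in\Delta_3$ and $v\in\Delta_2$, and put
$$
X=\Delta_3,\qquad Y=\Delta_2\setminus\{v\},\qquad Z=\Delta_1\cup\{v\}.
$$
Then the sets $X\cup\{y\}$ and $Z_v$ are blocks. By~(i) there is a second block in $Z\cup\{u\}$, and by~(ii) it is not~$Z$. So it is $Z_w$ for some $w\in\Delta_1$. The set $Y\cup\{v,w\}=\Delta_2\cup\{w\}$ is a block as well. For $K_3\supset\widetilde J$, interchange $\Delta_1$ and~$\Delta_2$.

For the other two complexes take
\begin{align*}
K_1\colon\quad X&=\{5,7,8,16,23,24,25,26,27\},& Y&=\{4,9,11,12,17,19,20,22\},\\
Z&=\{1,2,3,6,10,13,14,15,18,21\},&(u,v,w)&=(24,2,15);\\[2pt]
K_4\colon\quad X&=\{8,20,21,22,23,24,25,26,27\},& Y&=\{3,6,7,10,11,12,14,18\},\\
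Z&=\{1,2,4,5,9,13,15,16,17,19\},&(u,v,w)&=(8,2,17).
\end{align*}
In the lists of~\cite{Gai22} that define the~$K_i$, a block is the set of positions of the zeros in a row. The eight sets $X\cup\{y\}$ for $K_1$ appear as they stand in Table~A.4 there. Those for $K_4$ with $y\ne14$ appear in Table~A.10. Each of the remaining seven sets is taken to a listed block by the element of $G$ shown in Table~\ref{tab_cert}, as one checks from~\eqref{eq_powers}.
\end{proof}

\begin{table}[ht]
\caption{The remaining blocks. Each image also contains $24,25,26,27$.}\label{tab_cert}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|l|c|}
\hline
 & Set & Image of $t$ & Image of the set & Table in~\cite{Gai22}\\
\hline
$K_1$ & $Y\cup\{v,w\}$ & $\alpha^2(t+\alpha^3)$ & $3,18,19,20,21,23$ & A.4\\
 & $Z_v$ & $\alpha^{10}(t+\alpha^7)$ & $3,9,15,16,19,20$ & A.3\\
 & $Z_w$ & $\alpha^{10}(t+\alpha^7)$ & $3,15,16,19,20,23$ & A.4\\
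\hline
$K_4$ & $X\cup\{14\}$ & $\alpha^{12}t$ & $7,19,20,21,22,23$ & A.10\\
 & $Y\cup\{v,w\}$ & $t+\alpha^4$ & $8,11,13,16,21,23$ & A.10\\
 & $Z_v$ & $\alpha(t+\alpha^2)$ & $7,10,12,15,18,23$ & A.10\\
 & $Z_w$ & $t-\alpha^4$ & $6,8,11,16,17,21$ & A.1\\
\hline
\end{tabular}
\end{table}

\begin{proof}[Proof of Proposition~\ref{prop_man}]
We use two general theorems. A closed connected combinatorial $k$-manifold with $k\ge3$ and at most $3k$ vertices has free fundamental group (Pave\v si\'c~\cite{Pav19}). A closed simply connected PL $k$-manifold with $k\ge6$ and the integral homology of~$S^k$ is a PL sphere (Smale, see~\cite{RS72}).

We show by induction on $k=5,\ldots,15$ that all $k$-dimensional links in $K_i$ are PL spheres. For $k=5$ this is~(C). Let $M$ be a link of dimension $k\ge6$. By the inductive hypothesis it is a combinatorial manifold. By Lemma~\ref{lem_eleven} and Theorem~\ref{thm_rec} it is a homology sphere. It has at most $27-(16-k)=k+11\le3k$ vertices. Hence $\pi_1(M)$ is both free and perfect, so it is trivial, and $M$ is a PL sphere.

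Thus $K_i$ is a combinatorial manifold. Since $H_8(K_i)\ne0$, it is like a projective plane by the Brehm--K\"uhnel theorem.
\end{proof}

\begin{remark}
This is the only use of~(C). It would be unnecessary if every integral homology $d$-manifold with $3d/2+3$ vertices were combinatorial. That statement is a conjecture, see~\cite[Section~1]{Gai23}.
\end{remark}

\section{Overgroups of $G$ and the symmetries of $K_1,\ldots,K_4$}\label{sec_sym}

We need two standard facts. The socle of a primitive group of degree~$27$ is $\rC_3^3$, $\mathrm{PSp}(4,3)$, or~$\rA_{27}$; in the second case the order of the group divides $51840$, see~\cite[Appendix~B]{DM96}. The only maximal subgroups of $\SL(3,3)$ of order divisible by~$13$ are the normalizers of the Sylow $13$-subgroups, which have order~$39$, see~\cite{Atlas}. For our subgroup $\rC_{13}=\{t\mapsto\alpha^kt\}$, this normalizer is $\rC_{13}\rtimes\langle\Phi\rangle$.

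\begin{lem}\label{lem_group}
Suppose that $G\subsetneq H\subseteq\rS_{27}$. Then $H$ contains $\iota$, $\Phi$, or~$\rA_{27}$. The normalizer of $G$ in $\rS_{27}$ is $G\rtimes\langle\iota,\Phi\rangle$.
\end{lem}

\begin{proof}
The group $H$ is transitive on unordered pairs, hence primitive, and $13$ divides~$|H|$. So either $H\supseteq\rA_{27}$, or $H$ has a normal subgroup $R\cong\rC_3^3$ with $H/R\subseteq\GL(3,3)$. Assume the latter. Since $\rC_{13}$ acts irreducibly on~$T$, the group $T\cap R$ is $1$ or~$T$. The Sylow $3$-subgroups of $\GL(3,3)$ are non-abelian of order~$27$, so $T$ does not embed in~$H/R$. Thus $R=T$, and $H=T\rtimes H_0$ with
$$
\rC_{13}\subsetneq H_0\subseteq\GL(3,3)=\SL(3,3)\times\langle\iota\rangle.
$$
If $\iota\notin H_0$, then $H_0$ projects injectively to $\SL(3,3)$. The image is larger than~$\rC_{13}$, so it contains~$\Phi$. Hence $H_0$ contains $\Phi$ or~$\iota\Phi$, and in both cases it contains $\Phi=(\iota\Phi)^4$.

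A permutation normalizing $G$ normalizes~$T$. It is therefore affine over~$\F_3$, and its linear part normalizes~$\rC_{13}$. This gives the second assertion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_sym}]
By~(A), neither $\iota$ nor $\Phi$ preserves~$K_i$. Nor does~$\rA_{27}$, since not all $17$-element sets are facets. So $\Sym(K_i)=G$ by Lemma~\ref{lem_group}. An isomorphism $K_i\to K_j$ then normalizes~$G$, whence $K_j=qK_i$ with $q\in\langle\iota,\Phi\rangle$. By~(A), $i=j$.
\end{proof}

\section{Triangulations obtained by triple flips}\label{sec_flip}

\begin{lem}\label{lem_D}
The stabilizer of the family $\CD$ in $\rS_{27}$ is~$G$.
\end{lem}

\begin{proof}
The group $\rA_{27}$ does not preserve~$\CD$, since $|\CD|<\binom{27}{9}$. By Lemma~\ref{lem_group} it suffices to exclude $\Phi$ and~$\iota$. For a $9$-element set $W\subset\F_{27}$, put $s_j(W)=\sum_{t\in W}t^j$. From~\eqref{eq_powers} we find
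$$
\begin{array}{c|ccc}
 &\Delta_1&\Delta_2&\Delta_3\\ \hline
s_1&-\alpha^5&\alpha^5&0\\
s_2&-\alpha^5&-\alpha^{11}&-\alpha^3
\end{array}
\qquad\text{and}\qquad s_4(\Delta_3)=\alpha^4.
$$
The map $t\mapsto\lambda t+b$ multiplies $s_1$ by~$\lambda$. If $s_1=0$, then $s_3=s_1^3=0$, and the map multiplies $s_2$ by $\lambda^2$ and $s_4$ by~$\lambda^4$.

If $\Phi\Delta_3\in\CD$, then $\Phi\Delta_3$ lies in the $G$-orbit of~$\Delta_3$, because it has $s_1=0$. But $s_4/s_2^2$ equals $\alpha^{-2}$ on this orbit and $\alpha^{-6}$ on~$\Phi\Delta_3$.

If $-\Delta_1\in\CD$, then comparing $s_1$ shows that $\Delta_2=b-\Delta_1$ for some $b\in\F_{27}$. Comparing $s_2$ gives $-\alpha^{11}=-\alpha^5-b\alpha^5$, so $b=\alpha^{10}$. But $\alpha^0\in\Delta_1$, whereas $b-\alpha^0=-\alpha^{11}\notin\Delta_2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_flip}]
The sets $\Delta_i\cup\{t\}$ with $t\in\Delta_{i-1}$ are blocks of~$K_2$. Hence the star of $g\Delta_i$ in $K_2$ is exactly the ball $g(\Delta_i*\partial\Delta_{i+1})$. By~(B) these balls have no common facets. So the sets $g\Delta_i$ are distinct, and no simplex of $K_2$ contains two of them. The same holds in~$K_3$, where the star of $g\Delta_{i+1}$ is the ball $g(\partial\Delta_i*\Delta_{i+1})$.

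Let $K^\circ$ consist of the simplices of $K_2$ that contain no member of~$\CD$. For each pair $(g,i)$, the two balls above have the same boundary $g(\partial\Delta_i*\partial\Delta_{i+1})\subset K^\circ$. The complex $K_S$ is obtained from $K^\circ$ by attaching the first ball if $g\notin S$ and the second if $g\in S$. Every interior simplex of an attached ball contains exactly one member of~$\CD$, and this member determines the ball. So the interiors are disjoint from each other and from~$K^\circ$. The identity of $K^\circ$ therefore extends, ball by ball, to a PL homeomorphism $K_2\to K_S$.

Every member of $\CD$ lies in nine blocks of~$K_S$. Since $K_S\subseteq K_2\cup K_3$, no other $9$-element set does, by~(B). Hence an isomorphism $K_S\to K_{S'}$ preserves~$\CD$, and by Lemma~\ref{lem_D} it is an element $g\in G$. It remains to note that $gK_S=K_{gS}$ and that distinct subsets of $G$ give distinct complexes.
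\end{proof}

This completes the deduction of Theorem~\ref{thm_main} from (A), (B) and~(C).

\end{document}
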